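\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\cH{{\mathcal H}}
\def\m{{\mathfrak m}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Round Wulff Shapes: A Finite-Range Binary Model\\ and Its Continuum Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Local energies on binary lattice images are the basic discrete models of interface area, in image restoration as well as in statistical mechanics. Their continuum limits usually remember the lattice: for ferromagnetic pair interactions of finite range, the limiting Wulff shape is always a polytope. We show that for general finite-range interactions the answer depends on the dimension. In every dimension $d\ge3$ there is a translation invariant energy on $\{0,1\}^{\Z^d}$, with a fixed finite window, whose $\Gamma$-limit is exactly the Euclidean perimeter. More generally, every convex body around the origin that is semialgebraic over $\Q$ occurs as a Wulff shape. Minimizers of the associated restoration model converge to those of the continuum model. Finally, we prove that in dimension two the Wulff shape of every such energy is a polygon with rational normals.
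\end{abstract}

\section{Introduction}

Binary denoising, segmentation and surface reconstruction all ask for a set whose boundary has small area. On a grid of mesh $h$, a set is a binary image $u:\Z^d\to\{0,1\}$, which we identify with the function $u^h(z)=u(\lfloor z/h\rfloor)$ on $\R^d$. Area is replaced by a sum of local terms,
\begin{equation}\label{energy}
E_h(u;\Omega)=h^{d-1}\sum_{x\in\Z^d,\ hx\in\Omega}\Phi(T_xu),\qquad T_xu=u(x+\cdot),
\end{equation}
where $\Phi\ge0$ depends only on the pixels in a fixed finite window. An observed image $f$ is then restored by solving
\begin{equation}\label{model}
\inf_u\Big\{E_h(u;\Omega)+\lambda\int_\Omega(u^h-f)^2\Big\}.
\end{equation}
The sum \eqref{energy} is also the Hamiltonian of a spin system with two constant ground states.

As $h\to0$, energies of this kind $\Gamma$-converge to anisotropic perimeters
\begin{equation}\label{perimeter}
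P_\varphi(A;\Omega)=\int_{\partial^*A\cap\Omega}\varphi(\nu_A)\,d\cH^{d-1},
\end{equation}
where $\nu_A$ is the outer normal; see \cite{AG,BC} for general results. The surface tension $\varphi$ is encoded by its Wulff shape
\[
W=\{\xi\in\R^d:\ \xi\cdot n\le\varphi(n)\text{ for all }n\in\R^d\},
\]
which is the shape of least energy among sets of its volume. The model is free of grid bias exactly when $W$ is a ball centered at the origin. The following instances are well understood.

\medskip\noindent\textbf{Case A:} Let $\Phi(u)=\sum_j|u(0)-u(e_j)|$. This is the Ising model used in \cite{GPS}. The surface tension is the $\ell_1$-norm and $W$ is a cube \cite{ABC}.

\medskip\noindent\textbf{Case B:} Let $\Phi(u)=\sum_vc_v|u(0)-u(v)|$ with finitely many weights $c_v\ge0$. Then $\varphi(\nu)=\sum_vc_v|v\cdot\nu|$, so $W$ is a polytope. Polyhedral shapes for finite-range pair interactions go back to Herring \cite{Herring}. A ball can be approached by enlarging the window \cite{BK}. One may also let the weights vary periodically in space \cite{CL,BP}, but Chambolle and Kreutz \cite{CK} proved that $W$ is then still a polytope, in every dimension.

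\medskip\noindent\textbf{Case C:} Let $\Phi$ assign an arbitrary weight to each pattern in the window, and evaluate \eqref{energy} on the digitization of a given set. These are the local estimators of digital geometry. No choice of weights returns the Euclidean area of all regular sets in the limit \cite{KMRT,Svane}. This concerns the pointwise limit of $E_h$, and it does not determine the behavior of minimizers.

\medskip
Exact isotropy has been obtained by leaving the setting \eqref{energy}. One can let the window grow, replace the lattice by the pinwheel tiling \cite{RS} or by a random point set \cite{ACR}, or allow real pixel values \cite{CDOS}. To our knowledge, the question within \eqref{energy} has remained open: \emph{can a binary model with a fixed window have the Euclidean perimeter as its limit, or must its Wulff shape be a polytope?} We answer this question in every dimension.

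\subsection{Analyzing Model \eqref{energy}}

When $d\ge3$, an interface is at least two-dimensional, so it can carry a tiling. We let this tiling compute the price of the interface from its slope. Real numbers are stored as averages of fields with finitely many values. A field that is constant along columns, multiplied by one that is constant along rows, stores the product of two numbers. In this way local rules can impose polynomial equations.

The idea of doing arithmetic on averages in a tiling is due to Kari \cite{Kari}. Wang and Navascu\'es \cite{WN} used tilings to show that the local statistics of translation invariant measures on $\Z^2$ need not form a polytope. Those constructions concern tilings without mistakes. In \eqref{energy}, a mistake has only a finite price, so we must prove that each mistake saves a bounded amount of energy. Bounds of this type play a similar role in Mi\c ekisz's work on stable quasicrystals \cite{Miekisz}.

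We obtain the bound from vanishing moments. Numbers are stored as $k$-th differences of rounded polynomials, as in higher order sigma-delta quantization \cite{DD}. When the rounding error is tested against a discrete B-spline of width about $2^j$, all $k$ differences pass to the B-spline. For large $k$, the computed price is therefore too low by at most $O(8^{-j})$. One mistake spoils only $O(4^j)$ B-splines of this width, and the resulting series converges.

\subsection{Main Results}

A \emph{local density} is a function $\Phi\ge0$ of finitely many pixels which vanishes on constant images and is positive at a jump. Precise definitions are in Section \ref{S:prelim}. A set is \emph{semialgebraic over $\Q$} if it is a finite Boolean combination of sets given by polynomial inequalities with rational coefficients.

\medskip\noindent\textbf{Theorem \ref{main}.} Let $d\ge3$, and let $W\subset\R^d$ be a convex body that contains the origin in its interior and is semialgebraic over $\Q$. Then $W$ is the Wulff shape of a local density with rational values.

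\medskip
The unit ball gives the Euclidean perimeter. Other examples are the $\ell_p$-balls with rational $p\ge1$, and a regular icosahedron. For the restoration model we obtain the following consequence.

\medskip\noindent\textbf{Corollary \ref{minimizers}.} For this density, minimizers of \eqref{model} are precompact in $L_1(\Omega)$ as $h\to0$, and each cluster point solves the continuum problem with regularizer $P_\varphi$.

\medskip
The restriction on the dimension is necessary. In the plane, the conclusion of \cite{CK} extends to all local densities, including many-body and non-ferromagnetic ones.

\medskip\noindent\textbf{Theorem \ref{plane}.} If $d=2$, the Wulff shape of any local density is a polygon whose sides have normals in $\Z^2$.

\medskip
Theorem \ref{main} is an existence result. Its window is very large, and we make no claim that the energy can be minimized efficiently.

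\subsection{Organization of the Paper}

Section \ref{S:prelim} collects the facts on discrete B-splines, local energies and semialgebraic sets that we need. In Section \ref{S:theory} we construct the density and deduce Theorem \ref{main} from two lemmas, whose proofs occupy Sections \ref{S:flat} and \ref{S:stable}. Section \ref{S:plane} treats the planar case.

\section{Preliminaries}\label{S:prelim}

\subsection{Discrete B-splines}

We write $\partial_jf(y)=f(y+e_j)-f(y)$ and $\{t\}=t-\lfloor t\rfloor$. Fix an integer $k\ge1$. For $j\ge0$, let $\omega_j$ be the $k$-fold convolution of the uniform probability on $\{0,\dots,2^j-1\}$, and put
\[
w_j(y)=\omega_j(y_1)\,\omega_j(y_2),\qquad S_j=\{0,\dots,k(2^j-1)\}^2 .
\]
Thus $w_j$ is a probability on $S_j$. It satisfies the refinement equation
\begin{equation}\label{refine}
w_{j+1}=\sum_{t\in\{0,\dots,k\}^2}\beta_t\,w_j(\cdot-2^jt),\qquad \beta_t=4^{-k}\binom k{t_1}\binom k{t_2}.
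\end{equation}
The coefficients $\beta_t$ are positive and sum to one. Placing one difference on each factor of the convolution gives $\|\partial^k\omega_j\|_{\ell_1}\le2^{k(1-j)}$. Summation by parts then yields
\begin{equation}\label{moments}
\Big|\sum_yw_j(y)\,\partial_i^kb(y)\Big|\le2^{k(1-j)}\|b\|_\infty,\qquad i=1,2.
\end{equation}

The next lemma will let us certify that a field has small averages by means of finitely many symbols.

\begin{lemma}\label{round}
Let $f:\Z^2\to\Z$ satisfy $f=\partial_1^kr_1+\partial_2^kr_2$ with real fields $r_1,r_2$. Then $f=\partial_1^kb_1+\partial_2^kb_2$ with integer fields $b_i$ such that $|b_i-r_i|\le2^k$.
\end{lemma}

\begin{proof}
Let $\Sigma_i$ be the right inverse of $\partial_i^k$ whose output vanishes for $0\le y_i<k$. It preserves integer fields and commutes with differences in the other variable. Put $g=\Sigma_1f$ and $e=g-r_1-\partial_2^k\Sigma_1r_2$. Then $\partial_1^ke=0$, so $\psi=\Sigma_1r_2+\Sigma_2e$ satisfies
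\[
\partial_1^k\psi=r_2,\qquad \partial_2^k\psi=g-r_1 .
\]
The fields
\[
b_1=g-\partial_2^k\lfloor\psi\rfloor=r_1+\partial_2^k\{\psi\},\qquad
b_2=\partial_1^k\lfloor\psi\rfloor=r_2-\partial_1^k\{\psi\}
\]
have the required properties.
\end{proof}

\subsection{Notation, Assumptions and Basic Facts}

Let $B_r=\{-r,\dots,r\}^d$. The discrete outer normal of a binary image is
\[
Du(x)=\big(u(x)-u(x+e_j)\big)_{1\le j\le d}.
\]
A directed bond from $x$ to $x+v$, where $v=\pm e_j$, \emph{contributes} the vector $v$ at the endpoint with the smaller $j$-th coordinate. Then $Du$ is the sum of the contributions of all bonds directed from a pixel of value $1$ to a pixel of value $0$.

Throughout, $\varphi$ is convex, positively homogeneous of degree one, and positive away from the origin. Thus $\varphi(n)=\max_{\xi\in W}\xi\cdot n$, and
\begin{equation}\label{dual}
P_\varphi(A;\Omega)=\sup\Big\{\int_A\operatorname{div}\xi:\ \xi\in C_c^1(\Omega;W)\Big\}.
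\end{equation}
This formula assigns the value $+\infty$ to sets of infinite perimeter.

\begin{definition}
A local density is a function $\Phi:\{0,1\}^{\Z^d}\to[0,\infty)$ which depends only on $u|_{B_r}$ for some $r\ge1$, vanishes on the two constant images, and is positive whenever $Du(0)\ne0$.

We call $\varphi$ the surface tension of $\Phi$, and $W$ its Wulff shape, if the following hold for every open cube $\Omega$ with sides parallel to the axes and every measurable set $A$.
\begin{enumerate}
\item If $u_h^h\to1_A$ in $L_1(\Omega)$ as $h\to0$, then $\liminf E_h(u_h;\Omega)\ge P_\varphi(A;\Omega)$.
\item There are images with $u_h^h\to1_A$ in $L_1(\Omega)$ and $\limsup E_h(u_h;\Omega)\le P_\varphi(A;\Omega)$.
\end{enumerate}
\end{definition}

A local density takes finitely many values, so $\Phi(u)\ge c|Du(0)|$ for some $c>0$. Images with bounded energy therefore have locally bounded perimeter in $\Omega$, and they are precompact in $L_1(\Omega)$ as $h\to0$. If $u_h^h\to1_A$ in $L_1(\Omega)$ and $\xi$ is a Lipschitz field with compact support in $\Omega$, summation by parts gives
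\begin{equation}\label{flux}
h^{d-1}\sum_x\xi(hx)\cdot Du_h(x)\longrightarrow\int_A\operatorname{div}\xi .
\end{equation}

We use three standard results on semialgebraic sets from \cite{BCR}.
\begin{itemize}
\item The Tarski--Seidenberg principle: sets defined by first order formulas are semialgebraic over the same coefficients, and first order statements transfer between real closed fields.
\item The finiteness theorem \cite[Theorem 2.7.2]{BCR}: over a real closed field, a closed semialgebraic set is a finite union of sets $\{g_1\ge0,\dots,g_m\ge0\}$ with polynomials $g_i$.
\item The \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}: if $f,g$ are continuous semialgebraic functions on a compact semialgebraic set, and $f$ vanishes wherever $g$ does, then $|f|^\kappa\le C|g|$ for some integer $\kappa\ge1$.
\end{itemize}

\begin{lemma}\label{lift}
Let $K\subset\R^d$ be compact and semialgebraic over $\Q$. Then $K$ is a finite union of projections, onto the first $d$ coordinates, of compact sets $\{z\in\R^N:q_1(z)=\dots=q_M(z)=0\}$, where the polynomials $q_i$ have integer coefficients and degree at most two.
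\end{lemma}

\begin{proof}
Apply the finiteness theorem over the real algebraic numbers and transfer the result to $\R$. In each resulting set, replace every coefficient by a new variable, fixed by its minimal polynomial and a closed isolating interval with rational endpoints. Replace every inequality $g\ge0$ by $g=t^2$ with a new variable $t$. Finally, introduce variables for products until all degrees are at most two, and clear denominators. Each new variable is bounded on the solution set.
\end{proof}

\section{Asymptotic Analysis in Dimensions $d\ge3$}\label{S:theory}

Let $d\ge3$ and let $W$ be semialgebraic over $\Q$. By the Tarski--Seidenberg principle, so is the graph of $\varphi$. We first construct a finite set of labels, and then write the labels into binary images.

For a signed permutation matrix $O$ and $a\in\R^{d-1}$, put
\[
n_O(a)=2^{d-2}\,O(-a,2).
\]
Every direction is that of some $n_O(a)$ with $|a|_\infty\le2$. For each $O$, apply Lemma \ref{lift} to
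\[
\{(a,c):\ |a|_\infty\le2,\ c=\varphi(n_O(a))\}.
\]
This produces finitely many \emph{systems} $(O;q_1,\dots,q_M)$, each with a compact zero set $Z\subset\R^N$. We write $q_i(z)=\sum_{l,l'=0}^Nq_{ill'}z_lz_{l'}$ with $z_0=1$. Choose $B$ such that all these zero sets lie in $\{|z|_\infty\le B-1\}$. By the \L ojasiewicz inequality, there is an integer $\kappa\ge1$ such that, for every system,
\begin{equation}\label{loj}
\varphi\big(n_O(z_1,\dots,z_{d-1})\big)-z_d\le C\Big(\sum_i|q_i(z)|\Big)^{1/\kappa}\quad\text{for }|z|_\infty\le B.
\end{equation}
Set $k=3\kappa$. Fix an integer $Q$ so large that $2^k/Q$ is smaller than $1$ and smaller than the minimum of $z_d$ on each zero set.

\begin{example}
For the Euclidean norm one can use the equations
\[
c^2=4^{d-2}(4+|a|^2),\qquad c=t_0^2,\qquad a_j^2+t_j^2=4\quad(1\le j<d).
\]
Here \eqref{loj} holds with $\kappa=1$, so third differences suffice.
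\end{example}

Fix a system and a point $z\in Z$, and let $a=(z_1,\dots,z_{d-1})$. Choose a real polynomial $\Pi$ with $\partial_1^k\Pi(y)=a\cdot y$. On $\Z^{d-1}$ define
\begin{equation}\label{fields}
\begin{aligned}
F_l(y)&=Q^{-1}\partial_1^k\Big\lfloor Qz_l\binom{y_1}k\Big\rfloor,&\qquad
G_l(y)&=Q^{-1}\partial_2^k\Big\lfloor Qz_l\binom{y_2}k\Big\rfloor,\\
\eta&=\partial_1^k\lfloor\Pi\rfloor,& s_j&=\partial_j\eta\quad(1\le j<d).
\end{aligned}
\end{equation}
The use of two directions is the place where $d\ge3$ is needed. We have $F_0=G_0=1$ and
\begin{equation}\label{errors}
F_l=z_l+\partial_1^k\rho_l,\qquad G_l=z_l+\partial_2^k\rho_l',\qquad \eta=a\cdot y-\partial_1^k\{\Pi\},
\end{equation}
where $|\rho_l|,|\rho'_l|\le1/Q$. In particular, $|F_l|\le B$ and $F_d>0$. Consider the \emph{residuals}
\begin{equation}\label{residuals}
F_l-G_l,\qquad s_j-F_j,\qquad \sum_{l,l'}q_{ill'}F_lG_{l'}.
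\end{equation}
They take values in $Q^{-2}\Z$. Each has the form $\partial_1^kr_1+\partial_2^kr_2$, with $r_1,r_2$ bounded independently of $z$. For the first two kinds this follows from \eqref{errors}. For the third, use $q_i(z)=0$ and
\[
F_lG_{l'}-z_lz_{l'}=\partial_1^k(\rho_lG_{l'})+z_l\,\partial_2^k\rho'_{l'} .
\]
Apply Lemma \ref{round} to $Q^2$ times the residual, on each plane parallel to $e_1,e_2$. It follows that each residual equals
\begin{equation}\label{certificate}
\partial_1^kb_1+\partial_2^kb_2
\end{equation}
for fields $b_1,b_2$ with values in $Q^{-2}\Z$, bounded independently of $z$.

Fix these choices for each $z$. Let $V^z(y)$ be the list of the values at $y$ of all the fields $F_l,G_l,s_j$ and all the fields $b_1,b_2$. The height $\eta$ is not included. As $z$ and $y$ vary, $V^z(y)$ takes only finitely many values.

\begin{definition}
A label $\alpha$ consists of a system and a pattern on $\{-1,\dots,k\}^2$ of the form $t\mapsto V^z(y+t_1e_1+t_2e_2)$, for some $z\in Z$ and $y\in\Z^{d-1}$. We write $O_\alpha$ for its matrix, $c(\alpha)>0$ for its entry $F_d$ at $t=0$, and $s(\alpha)\in\Z^{d-1}$ for its entries $s_j$ at $t=0$. We also put $n(\alpha)=n_{O_\alpha}(s(\alpha))$.

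For $i=1,2$, a label $\alpha'$ follows $\alpha$ in direction $i$ if they have the same system and $\alpha'(t)=\alpha(t+e_i)$ whenever both sides are defined.
\end{definition}

There are finitely many labels. On a correctly tiled square they charge almost the full price of their average normal.

\begin{proposition}\label{price}
There is a constant $C_0$ with the following property. Let $j\ge0$, and let $(\alpha_y)_{y\in S_j}$ be labels such that $\alpha_{y+e_i}$ follows $\alpha_y$ in direction $i$ whenever $y,y+e_i\in S_j$. Then
\[
\sum_yw_j(y)\,c(\alpha_y)\ge\varphi\Big(\sum_yw_j(y)\,n(\alpha_y)\Big)-C_08^{-j}.
\]
\end{proposition}

\begin{proof}
The labels belong to one system, and their patterns fit together into fields on $S_j+\{-1,\dots,k\}^2$. The identities $\partial_2F_l=\partial_1G_l=0$, and the equality of each residual with \eqref{certificate}, can be read off from a single pattern. Hence they hold on $S_j$.

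Let a bar denote the average against $w_j$. By \eqref{moments}, each residual has average $O(2^{-jk})$. Since $w_j$ is a product, $\overline{F_lG_{l'}}=\bar F_l\bar G_{l'}$. The three kinds of residuals thus give
\[
\bar G_l=\bar F_l+O(2^{-jk}),\qquad \bar s=(\bar F_1,\dots,\bar F_{d-1})+O(2^{-jk}),\qquad q_i(\bar F)=O(2^{-jk}).
\]
Apply \eqref{loj} at $\bar F$. As $\varphi$ is Lipschitz and $k=3\kappa$, we get $\bar F_d\ge\varphi(n_O(\bar s))-C_08^{-j}$. This is the assertion, because $n_O$ is affine.
\end{proof}

We now represent labels by small isolated rods. Give the labels distinct lengths $\ell(\alpha)\ge1$. A site $p$ is a \emph{marker} of the image $u$, with label $\alpha$, if the rod
\[
\{p+tO_\alpha e_d:\ t=0,\dots,\ell(\alpha)-1\}
\]
is a nearest neighbor connected component of $\{u=1\}$. The size of the component determines the label. We denote it by $\alpha_p$, and abbreviate $c_p=c(\alpha_p)$ and $n_p=n(\alpha_p)$.

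For a marker $p$ with label $\alpha$ and for $i=1,2$, define
\[
U_ip=p+O_\alpha\big(2e_i+s_i(\alpha)e_d\big),
\]
provided that this site is a marker whose label follows $\alpha$ in direction $i$. Otherwise $U_ip$ is undefined. The label of $U_ip$ records $O_\alpha$, and it records $s_i(\alpha)$ at $t=-e_i$. Hence $U_i$ is injective. We call $p$ \emph{regular} if $U_1U_2p$ and $U_2U_1p$ are defined and equal, and \emph{irregular} otherwise.

Each label also describes a piece of interface. Let $H=2+\max_\alpha|s(\alpha)|_\infty$. For a label $\alpha$ with $s=s(\alpha)$, consider the following directed bonds, where $x'\in\{0,1\}^{d-1}$.
\begin{enumerate}
\item[(a)] All bonds leaving the rod $\{te_d:0\le t<\ell(\alpha)\}$.
\item[(b)] The bonds from $(x',-H)$ to $(x',-H+1)$.
\item[(c)] For each $j<d$, the bonds between $(x',t-H)$ and $(x'+e_j,t-H)$ with $x'_j=1$ and $\min(0,s_j)<t\le\max(0,s_j)$, directed along $-\operatorname{sign}(s_j)e_j$.
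\end{enumerate}
Apply $O_\alpha$ to these bonds, and let $\mu_\alpha:\Z^d\to\Z^d$ be the sum of their contributions. Before $O_\alpha$ is applied, the three groups have total contributions $0$, $2^{d-1}e_d$ and $-2^{d-2}(s,0)$. Therefore
\begin{equation}\label{mass}
\sum_x\mu_\alpha(x)=n(\alpha).
\end{equation}
The \emph{mismatch} of an image is the field
\[
Mu=Du-\sum_{p\text{ marker}}\mu_{\alpha_p}(\cdot-p).
\]
Choose $R$ such that every $\mu_\alpha$ is supported in $B_R$. Our density is
\begin{equation}\label{density}
\Phi(u)=\frac1{\#B_R}\sum_{\text{markers }p\in B_R}\big(c_p+\Lambda\,1_{\{p\text{ irregular}\}}\big)+\Lambda\,|Mu(0)|_1,
\end{equation}
where the positive integer $\Lambda$ will be fixed shortly. It depends on finitely many pixels, has rational values, and vanishes on constant images. If $Du(0)\ne0$, then either $Mu(0)\ne0$ or $B_R$ contains a marker. Thus $\Phi$ is a local density.

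Two lemmas identify its surface tension. The first provides flat interfaces at the intended price, and the second limits the gain from mistakes. We postpone their proofs.

\begin{lemma}\label{flat}
For every unit vector $\nu$ there are an image $u^\nu$ and a constant $C$ such that:
\begin{enumerate}
\item $u^\nu(x)=1$ for $x\cdot\nu<-C$, and $u^\nu(x)=0$ for $x\cdot\nu>C$.
\item If $F\subset\nu^\perp$ is bounded and Jordan measurable, then the sum of $\Phi(T_xu^\nu)$ over the sites whose orthogonal projection lies in a translate of $F/h$ equals $h^{1-d}\big(\varphi(\nu)\cH^{d-1}(F)+o(1)\big)$, uniformly in the translate.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{stable}
There is a constant $\Lambda_0$, depending only on $\varphi$ and the labels, such that every finite set $P$ of markers of any image satisfies
\[
\varphi\Big(\sum_{p\in P}n_p\Big)\le\sum_{p\in P}c_p+\Lambda_0\,I(P).
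\]
Here $I(P)$ counts the $p\in P$ that are irregular or for which $U_1p$ or $U_2p$ lies outside $P$.
\end{lemma}

\begin{theorem}\label{main}
Let $d\ge3$ and let $W$ be semialgebraic over $\Q$. If $\Lambda\ge\Lambda_0$ and $\Lambda\ge\max_{\xi\in W}|\xi|_\infty$, then the local density \eqref{density} has Wulff shape $W$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Let $u_h^h\to1_A$ in $L_1(\Omega)$. We may assume that the energies are bounded. Fix $\xi\in C_c^1(\Omega;W)$ and an open cube $\Omega'$ with $\operatorname{supp}\xi\subset\Omega'\Subset\Omega$. Let $P_h$ be the set of markers of $u_h$ in $\Omega'/h$. For small $h$,
\begin{equation}\label{budget}
\sum_{p\in P_h}\big(c_p+\Lambda1_{\{p\text{ irregular}\}}\big)+\Lambda\sum_{hx\in\Omega}|Mu_h(x)|_1\le h^{1-d}E_h(u_h;\Omega).
\end{equation}
In particular, $\#P_h\le Ch^{1-d}$. By \eqref{mass} and the choice of $\Lambda$,
\begin{equation}\label{first}
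\sum_x\xi(hx)\cdot Du_h(x)\le\sum_{p\in P_h}\xi(hp)\cdot n_p+\Lambda\sum_{hx\in\Omega}|Mu_h(x)|_1+Ch\,\#P_h .
\end{equation}

Partition $\Z^d$ into cubes of side $L=\lceil h^{-1/2}\rceil$. The steps $U_ip-p$ are bounded. Averaging over the translates of the partition, we can arrange that at most $C\#P_h/L$ markers $p\in P_h$ are separated from $U_1p$ or $U_2p$. For small $h$, the cubes that meet $(\operatorname{supp}\xi)/h$ lie in $\Omega'/h$. On each of them, $\xi(h\cdot)$ is within $ChL$ of a fixed element of $W$. Applying Lemma \ref{stable} to the markers in each such cube, we find
\begin{equation}\label{second}
\sum_{p\in P_h}\xi(hp)\cdot n_p\le\sum_{p\in P_h}\big(c_p+\Lambda1_{\{p\text{ irregular}\}}\big)+C(L^{-1}+hL)\,\#P_h .
\end{equation}
Together, \eqref{budget}--\eqref{second} give
\[
h^{d-1}\sum_x\xi(hx)\cdot Du_h(x)\le E_h(u_h;\Omega)+Ch^{1/2}.
\]
The lower bound follows from \eqref{flux} and \eqref{dual}.

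\emph{Upper bound.} First let $A$ be a bounded polyhedron with $\cH^{d-1}(\partial A\cap\partial\Omega)=0$. For each facet $F$, with outer normal $\nu$, translate $u^\nu$ by a lattice vector so that its transition layer lies within a fixed distance $C$ of the hyperplane of $F/h$. Let $u_h$ equal this translate at the sites within distance $C$ of $F/h$, choosing any one facet if there are several. Elsewhere let $u_h(x)=1_A(hx)$. Clearly $u_h^h\to1_A$.

Suppose that $x$ is farther than a suitable constant from the $(d-2)$-dimensional faces of $A/h$. On the window at $x$, the image $u_h$ is then either constant or equal to the translate belonging to a nearby facet. Only $O(h^{2-d})$ sites remain, and $\Phi$ is bounded. Lemma \ref{flat} therefore gives $E_h(u_h;\Omega)\to P_\varphi(A;\Omega)$.

Every set of finite perimeter in $\Omega$ is an $L_1$-limit of such polyhedra with convergence of the Euclidean perimeters in $\Omega$. By Reshetnyak's continuity theorem, $P_\varphi$ converges as well; see \cite{AFP,Maggi} for these standard facts. A diagonal argument completes the proof.
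\end{proof}

\begin{corollary}\label{minimizers}
Let $\Phi$ be as in Theorem \ref{main}, let $\Omega$ be an open cube with sides parallel to the axes, and let $f\in L_2(\Omega)$ and $\lambda>0$. As $h\to0$, the minimum in \eqref{model} converges to
\[
\min_A\Big\{P_\varphi(A;\Omega)+\lambda\int_\Omega(1_A-f)^2\Big\}.
\]
Every sequence of minimizers has a subsequence converging in $L_1(\Omega)$ to a minimizer of this problem.
\end{corollary}

\begin{proof}
Comparison with the zero image bounds the energy of the minimizers, so they are precompact. On binary functions the fidelity term equals $\lambda\int_\Omega(f^2+(1-2f)u^h)$, which is continuous under $L_1$-convergence. The two bounds of Theorem \ref{main} now give both assertions.
\end{proof}

\subsection{Proof of Lemma \ref{flat}}\label{S:flat}

Choose a system and $z\in Z$ such that $n:=n_O(a)$ is a positive multiple of $\nu$, where $a=(z_1,\dots,z_{d-1})$. Then $z_d=\varphi(n)$. Let $\eta$ be the height in \eqref{fields}, and let $\alpha_y$ be the label read from $V^z$ at $y\in\Z^{d-1}$. We define $\{u^\nu=1\}$ as the image under $O$ of the union of the solid
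\[
\{(x',x_d)\in\Z^d:\ x_d\le\eta(\lfloor x'/2\rfloor)\}
\]
and the rods
\[
\{(2y,\ \eta(y)+H+t):\ 0\le t<\ell(\alpha_y)\},\qquad y\in\Z^{d-1}.
\]
Since $|\eta(y)-a\cdot y|\le2^k$, the first assertion holds.

The solid is connected and infinite. Distinct rods are not adjacent, and by the choice of $H$ no rod is adjacent to the solid. The markers are therefore exactly the sites $p(y)=O(2y,\eta(y)+H)$, with labels $\alpha_y$. For $i=1,2$ we have $U_ip(y)=p(y+e_i)$, so all markers are regular.

The bonds (a)--(c), mapped by $O$ and placed at $p(y)$, are the boundary of the rod at $y$, the top of the column at $y$, and the walls between the columns at $y$ and $y+e_j$. Each bond directed from $1$ to $0$ occurs exactly once among them. Hence $Mu^\nu=0$, and only the terms $c_{p(y)}=F_d(y)$ remain in \eqref{density}.

By \eqref{errors}, the mean of $F_d$ over any $L$ consecutive sites in direction $e_1$ is $\varphi(n)+O(1/L)$. The markers stay within a bounded distance of the points $O(2y,a\cdot y)$. These points form a lattice in $\nu^\perp$ whose cell has area $2^{d-2}\sqrt{4+|a|^2}=|n|$. The energy per unit area is thus $\varphi(n)/|n|=\varphi(\nu)$, which proves the second assertion. \qed

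\subsection{Proof of Lemma \ref{stable}}\label{S:stable}

Choose $\xi\in W$ with $\xi\cdot\sum_Pn_p=\varphi(\sum_Pn_p)$, and put $e(p)=c_p-\xi\cdot n_p$ and $I=I(P)$. We must show that $\sum_Pe(p)\ge-\Lambda_0I$. Call a marker of $P$ \emph{good} if it is not counted by $I$.

Write $U^y=U_2^{y_2}U_1^{y_1}$ for $y_1,y_2\ge0$. These partial maps are injective. Let $P_j$ be the set of $p\in P$ such that $U^yp$ is defined and good for all $y\in S_j$. The set $P_j$ is empty for large $j$, because $P$ is finite and the iterates $U_1^tp$ are distinct.

Let $p\in P\setminus P_j$. Apply $U_1$ and then $U_2$ repeatedly, moving towards an index at which the condition fails. The successors of a good marker are defined and lie in $P$. So the first failure is a marker $U^yp\in P$, with $y\in S_j$, that is not good. By injectivity,
\begin{equation}\label{count}
\#(P\setminus P_j)\le\#S_j\cdot I\le k^24^jI .
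\end{equation}

Now let $p\in P_j$. Since $U_1$ and $U_2$ commute at good markers, induction on $y_2$ shows that $U_1U^yp=U^{y+e_1}p$ for $y\in S_j$. The labels of the markers $U^yp$ therefore satisfy the hypothesis of Proposition \ref{price}. With $\varepsilon_j=C_08^{-j}$, we obtain
\begin{equation}\label{positive}
A_j(p):=\sum_{y\in S_j}w_j(y)\,e(U^yp)\ge-\varepsilon_j\qquad(p\in P_j).
\end{equation}
If $p\in P_{j+1}$ and $t\in\{0,\dots,k\}^2$, then $2^jt+S_j\subset S_{j+1}$, and the same commutation gives $U^{2^jt}p\in P_j$. By \eqref{refine},
\[
A_{j+1}(p)+\varepsilon_j=\sum_t\beta_t\big(A_j(U^{2^jt}p)+\varepsilon_j\big).
\]
Sum this over $p\in P_{j+1}$. Each $U^{2^jt}$ is injective, and $A_j+\varepsilon_j\ge0$ on $P_j$ by \eqref{positive}. Hence
\[
\sum_{P_{j+1}}(A_{j+1}+\varepsilon_j)\le\sum_{P_j}(A_j+\varepsilon_j).
\]
In view of \eqref{count}, this implies
\[
\sum_{P_j}A_j\ge\sum_{P_{j+1}}A_{j+1}-\varepsilon_j\,\#(P\setminus P_{j+1})\ge\sum_{P_{j+1}}A_{j+1}-4C_0k^22^{-j}I .
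\]
We add these inequalities over $j\ge0$. Since $A_0=e$, we get $\sum_{P_0}e\ge-8C_0k^2I$. The set $P\setminus P_0$ has $I$ elements, and $e\ge-\max_\alpha\varphi(n(\alpha))$ on it. The lemma follows with
\[
\Lambda_0=8C_0k^2+\max_\alpha\varphi(n(\alpha)).\tag*{\qed}
\]

\section{The Planar Case}\label{S:plane}

In the plane an interface is one-dimensional, and its cross-sections must recur. We use this to show that finitely many periodic interfaces determine the surface tension.

\begin{theorem}\label{plane}
Let $d=2$, and let $W$ be the Wulff shape of a local density $\Phi$. Then $W$ is a polygon, and each of its sides has a normal in $\Z^2\setminus\{0\}$.
\end{theorem}

Let $X$ be the space of nonconstant images with the product topology. It is locally compact, and it is covered by the translates of the compact open set $\{Du(0)\ne0\}$. By an \emph{interface measure} we mean a translation invariant Radon measure $\m$ on $X$. Its energy and its normal are
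\[
e(\m)=\int\Phi\,d\m,\qquad n(\m)=\int Du(0)\,d\m .
\]
Both integrands are continuous with compact support, so $e$ and $n$ are vaguely continuous. Interface measures of bounded energy form a vaguely compact set, and $e(\m)>0$ unless $\m=0$. By telescoping and invariance,
\begin{equation}\label{telescope}
\int\big(u(0)-u(v)\big)\,d\m=v\cdot n(\m)\qquad(v\in\Z^2).
\end{equation}

\begin{lemma}\label{measures}
Every interface measure satisfies $e(\m)\ge\varphi(n(\m))$. For every $\nu\ne0$ there is an interface measure with $n(\m)=\nu$ and $e(\m)=\varphi(\nu)$.
\end{lemma}

\begin{proof}
Let $\zeta(z)=(1-|z|_\infty)_+$, $\Omega=(-3,3)^2$, $\xi\in W$ and $\varepsilon>0$. We claim that, for all small $h$ and all images $u$,
\begin{equation}\label{uniform}
h\sum_x\zeta(hx)\,\xi\cdot Du(x)\le h\sum_x\zeta(hx)\Phi(T_xu)+\varepsilon E_h(u;\Omega).
\end{equation}
Suppose that this fails for images $u_h$ along a sequence $h\to0$. After summation by parts, the left side is bounded by a constant times the area of the smaller phase in $(-2,2)^2$. By the relative isoperimetric inequality, it is at most $C\min\{1,E_h(u_h;\Omega)^2\}$. The energies are therefore bounded above and bounded away from zero. Along a subsequence, $u_h^h\to1_A$ for a set $A$ of finite perimeter.

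By \eqref{flux}, the left side tends to $\int_{\partial^*A}\zeta\,\xi\cdot\nu_A$. The first term on the right equals $\int_0^1E_h(u_h;(-t,t)^2)\,dt$. By Fatou's lemma, its lower limit is at least $\int_{\partial^*A}\zeta\,\varphi(\nu_A)$. Since the last term stays away from zero, we have a contradiction.

Integrating \eqref{uniform} against $\m$ gives $\xi\cdot n(\m)\le(1+C\varepsilon)e(\m)$. This proves the first assertion.

For the second, we may assume that $|\nu|=1$. Let $u_h$ be a recovery sequence for $A=\{z\cdot\nu<0\}$ in $\Omega=(-1,1)^2$, and let $L=\cH^1(\partial A\cap\Omega)$. For $\zeta\in C_c^1(\Omega;[0,1])$, consider the restrictions to $X$ of
\[
h\sum_x\zeta(hx)\,\delta_{T_xu_h}.
\]
The energy bound makes them bounded on compact sets. Their vague limits are invariant, because a fixed shift changes the weights $\zeta(hx)$ by $O(h)$. Such a limit has energy at most $L\varphi(\nu)$, and by \eqref{flux} its normal is $\nu\int_{\partial A}\zeta$. Let $\zeta$ increase to $1$, pass to a further limit, and divide by $L$.
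\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
For $\xi\in\partial W$, let $N_\xi=\{n\ne0:\xi\cdot n=\varphi(n)\}$ be the set of outer normals at $\xi$. Call an interface measure \emph{$\xi$-optimal} if $e(\m)=\xi\cdot n(\m)$. Lemma \ref{measures} has three consequences. Nonzero $\xi$-optimal measures exist. The normal of such a measure lies in $N_\xi$. Its restriction to any invariant Borel set is again $\xi$-optimal.

Fix $\xi_0\in\partial W$. Since $\xi\cdot n\ge c|n|$ on $N_\xi$, we can choose a primitive vector $b\in\Z^2$, with direction close to that of $\xi_0$, such that
\begin{equation}\label{transversal}
b\cdot n\ge c'|n|\quad\text{for all }n\in N_\xi\text{ and all }\xi\in\partial W\text{ near }\xi_0,
\end{equation}
with $c'>0$. Complete $b$ to a basis $a,b$ of $\Z^2$. The $s$-th \emph{column} of $u$ is the sequence $t\mapsto u(sa+tb)$. Call a column \emph{descending} if it equals $1$ for all sufficiently negative $t$ and $0$ for all sufficiently large $t$. Let $X_+$ be the invariant set of images all of whose columns are descending, and put
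\[
Y=\{u:\ u(tb)=1\text{ for all }t\le0,\ u(b)=0\}.
\]
This is a compact subset of $X$. If column $0$ of $u$ is descending, then exactly one translate $T_{tb}u$ lies in $Y$. In the first two steps, $\xi$ is near $\xi_0$ and $\m$ is $\xi$-optimal.

\medskip\noindent\emph{Step 1: $\m$ is carried by $X_+$.}
The translates $T_{tb}Y$ are disjoint. Thus, for each $s$,
\[
\int_Y\#\{t:u(sa+tb)\ne u((s+1)a+tb)\}\,d\m\le\m\{u(0)\ne u(a)\}<\infty .
\]
Hence almost every image whose column $0$ is descending belongs to $X_+$.

Let $\m'$ be the restriction of $\m$ to $X\setminus X_+$. For $\m'$-almost every image, column $0$ is not descending. If this column does not end in zeros, each jump from $1$ to $0$ is followed by a jump from $0$ to $1$. If it ends in zeros, it does not begin with ones, so each jump from $1$ to $0$ is preceded by a jump from $0$ to $1$. On each of these two $T_b$-invariant sets, moving to that neighboring jump is injective and is piecewise a translation. Therefore
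\[
\m'\{u(0)=1,\ u(b)=0\}\le\m'\{u(0)=0,\ u(b)=1\}.
\]
By \eqref{telescope}, $b\cdot n(\m')\le0$. Since $\m'$ is $\xi$-optimal, \eqref{transversal} forces $\m'=0$.

It follows that, for integrable $f$,
\begin{equation}\label{section}
\int f\,d\m=\int_Y\sum_tf(T_{tb}u)\,d\m .
\end{equation}
In particular, $\m(Y)=b\cdot n(\m)$. We normalize nonzero optimal measures so that $\pi=\m|_Y$ is a probability.

\medskip\noindent\emph{Step 2: $\m$ consists of optimal periodic pieces.}
For $u\in Y\cap X_+$, let $\mathcal Su$ be the unique translate $T_{a+tb}u$ that lies in $Y$. The map $\mathcal S$ is a bijection of $Y\cap X_+$ and is piecewise a translation, so it preserves $\pi$. Choose $\rho$ such that the window $B_r$ of $\Phi$ lies in the columns $|s|\le\rho$. Call the restriction of $u$ to these columns its \emph{state}. There are countably many states, and the finite sum
\[
g(u)=\sum_t\big(\Phi(T_{tb}u)-\xi\cdot Du(tb)\big)
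\]
depends only on the state.

By Poincar\'e recurrence, for almost every $u$ there is a least $l\ge1$ such that $\mathcal S^lu=T_vu$ has the same state as $u$. Call the restriction of $u$ to the columns $-\rho\le s\le l+\rho$ its \emph{cycle}. There are countably many cycles. Because the two states agree, a cycle $\gamma$ extends to a $v$-periodic image $\tilde u$. Then
\[
\m_\gamma=\sum_{x\in\Z^2/\Z v}\delta_{T_x\tilde u}
\]
is a nonzero interface measure with $n(\m_\gamma)\in\Z^2$, and Lemma \ref{measures} gives
\begin{equation}\label{cycle}
\sum_{i=0}^{l-1}g(\mathcal S^iu)=e(\m_\gamma)-\xi\cdot n(\m_\gamma)\ge0 .
\end{equation}

The restriction of $\m$ to an invariant set is optimal. By \eqref{section}, the integral of $g$ over every $\mathcal S$-invariant set is therefore zero. Now fix a state. By Kac's formula, the integral of \eqref{cycle} over the images with this state equals the integral of $g$ over their orbits, so it vanishes. Equality thus holds in \eqref{cycle} almost everywhere. We have proved that
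\begin{equation}\label{rational}
n(\m_\gamma)\in N_\xi\cap\Z^2\quad\text{for every cycle $\gamma$ with }\pi(\gamma)>0 .
\end{equation}
As $\xi_0$ was arbitrary, the normal at each smooth point of $\partial W$ has a rational direction.

\medskip\noindent\emph{Step 3: only finitely many such normals occur.}
Suppose that there are smooth points $\xi_i\to\xi_0$ with pairwise distinct unit normals. Take normalized $\xi_i$-optimal measures $\m_i$, with probabilities $\pi_i$ on $Y$. By \eqref{transversal}, their energies are bounded. Along a subsequence they converge vaguely to a $\xi_0$-optimal measure $\m$ with $b\cdot n(\m)=1$. Any weak limit of the $\pi_i$ is a probability on $Y$ dominated by $\m$, while $\m(Y)=1$ by Step 1. Hence $\pi_i\to\pi=\m|_Y$ weakly.

Choose a cycle $\gamma$ with $\pi(\gamma)>0$, and suppose that it occupies $m$ columns. Let $J(u)$ count the pairs $(s,t)$ in these columns with $u(sa+tb)\ne u(sa+(t+1)b)$. Let $J_G(u)$ count those with $-G\le t<G$. By \eqref{section},
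\[
\int J\,d\pi_i=m\,\m_i\{u(0)\ne u(b)\}\longrightarrow\int J\,d\pi<\infty .
\]
Let $C_G$ be the set of images that agree with $\gamma$ in these columns for $|t|\le G$. Both $J_G$ and the indicator of $C_G$ are continuous. If $G$ is large, an image in $C_G\cap Y\cap X_+$ with $J=J_G$ has cycle $\gamma$. Consequently,
\[
\liminf_i\pi_i(\gamma)\ge\pi(C_G)-\int(J-J_G)\,d\pi\ge\pi(\gamma)-\int(J-J_G)\,d\pi .
\]
The right side is positive for large $G$. By \eqref{rational}, the single vector $n(\m_\gamma)$ is then normal to $W$ at $\xi_i$ for all large $i$. This contradicts the choice of the points $\xi_i$.

A planar convex body is the intersection of its supporting half-planes at smooth boundary points. Since only finitely many normals occur there, and all have rational directions, the theorem follows.
\end{proof}

\end{document}
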